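\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Mdim}{M.dim}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diam}{diam}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathbb H}
\newcommand{\bH}{\mathbf H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{Sparse Beltrami coefficients:\\ the critical dilatation and the sharp constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D(k,R)$ be the maximal dimension of a quasicircle whose dilatation is bounded by $k$ and is supported on horoballs a hyperbolic distance $R$ apart. Ivrii proved that $D(k,R)\le 1+Ce^{-R/2}k^2$ for $k<\min(0.49,\frac{c}{2R})$. We show that $D(k,R)-1=\mathcal O(e^{-R/2})$ if and only if $k<k_*$, where $k_*\in[0.8,0.92)$ is determined by the universal integral means spectrum. For every $k<1$, we identify the limits of $D(k,R)$ and of $e^{R/2}(D(k,R)-1)$ as $R\to\infty$.
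\end{abstract}

\section{Introduction}

Given a Beltrami coefficient $\mu$, we write $\tilde w^\mu$ for the quasiconformal map with dilatation $\mu$ that fixes $0,1,\infty$. If $\|\mu\|_\infty\le k$, a theorem of S.~Smirnov \cite{smirnov} bounds the (upper) Minkowski dimension of $\tilde w^\mu(\mathbb S^1)$ by $1+k^2$; for the precise behaviour at small $k$, see \cite{AIPP,qcdim}. The dimension is much closer to $1$ if the support of $\mu$ is sparse.

Following O.~Ivrii \cite{sparse}, we call a union of horoballs
$$
\mathcal G=\bigcup_j B_j\subset\mathbb D,\qquad d_{\mathbb D}(B_i,B_j)\ge R,\quad i\ne j,
$$
an {\em $R$-garden}. Let $\mu^+$ be the reflection of $\mu$ in the unit circle, and set
$$
D(k,R)=\sup\bigl\{\Mdim\tilde w^{\mu^+}(\mathbb S^1):\ \|\mu\|_\infty\le k,\ \mu=0\text{ outside an $R$-garden}\bigr\}.
$$
(In \cite{sparse} the separation is strict. As $D$ is monotone in $R$, this affects none of the theorems below.) The main theorem of \cite{sparse} reads
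\begin{equation}
\label{eq:ivrii}
D(k,R)\le 1+Ce^{-R/2}k^2,\qquad k<\min\Bigl(0.49,\frac{c}{2R}\Bigr).
\end{equation}
The range of $k$ in (\ref{eq:ivrii}) shrinks to a point as the garden becomes sparser. Our first theorem gives the exact range in which an estimate of this form holds:

\begin{theorem}
\label{thm:range}
There are absolute constants $k_*\in[0.8,0.92)$ and $C>0$ such that:

{\em (i)} If $0<k<k_*$, then for all $R>0$,
$$
D(k,R)\le 1+\frac{C}{k_*-k}\,e^{-R/2}k^2.
$$

{\em (ii)} If $k=k_*$, then $D(k,R)\le1+Ce^{-R/4}$, but $e^{R/2}(D(k,R)-1)\to\infty$ as $R\to\infty$.

{\em (iii)} If $k_*<k<1$, then $\inf_R D(k,R)>1$.
\end{theorem}

\subsection{Integral means spectra}

Let $\bH_k$ be the class of quasiconformal maps $f:\mathbb C\to\mathbb C$ with $\|\mu_f\|_\infty\le k$ that are conformal on the upper half-plane $\HH$. Set
$$
\beta_f(p)=\limsup_{y\to0^+}\frac{\log\int_0^1|f'(x+iy)|^p\,dx}{\log(1/y)},\qquad
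\cB_k(p)=\sup_{f\in\bH_k}\beta_f(p).
$$
This is the {\em universal integral means spectrum} of conformal maps with a $k$-quasiconformal extension. It agrees with its counterpart for the disk, see \cite[Section 3]{qcdim}.

\begin{theorem}
\label{thm:limit}
The threshold $k_*$ is the unique solution of
\begin{equation}
\label{eq:kstar}
\cB_k(1)=1-k.
\end{equation}
For $0<k<1$, the equation $\cB_k(p)=(2-k)p-1$ has a unique solution $p_k\in(0,2)$, and
$$
\lim_{R\to\infty}D(k,R)=\max(1,p_k).
$$
\end{theorem}

\subsection{The sharp constant}

The best constant in front of $e^{-R/2}$ comes from an extremal problem with only one horoball. Let $\mathcal C_k$ consist of the maps $g\in\bH_k$ that are conformal outside the disk $\{|z+i/2|\le1/2\}$ and have $g'(\infty)=1$. Define the {\em excess length} of $g(\mathbb R)$ and its supremum by
$$
\cL(g)=\int_{\mathbb R}\bigl(|g'(x)|-1\bigr)\,dx,\qquad \Lambda(k)=\sup_{g\in\mathcal C_k}\cL(g).
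$$

\begin{theorem}
\label{thm:constant}
For every $0<k<1$,
$$
\lim_{R\to\infty}e^{R/2}\bigl(D(k,R)-1\bigr)=\frac{3}{\pi^2}\,\Lambda(k).
$$
If $k<k_*$, then $\frac{\pi}{16}k^2\le\Lambda(k)\le Ck^2/(k_*-k)$. If $k\ge k_*$, then $\Lambda(k)=\infty$.
\end{theorem}

In particular, neither of the factors $e^{-R/2}$ and $k^2$ in Theorem \ref{thm:range}(i) can be improved. Asymptotically extremal gardens are obtained by shrinking the Ford circles.

\begin{remark}
We do not have closed formulas for $k_*$ or $\Lambda(k)$. The bound $k_*\ge0.8$ comes from an estimate of I.~Prause and Smirnov \cite{PS}. For comparison, the recent bound $\cB_k(1)\le1/4$ of \cite{BIPS} gives $k_*\ge0.75$, while the inequality $\cB_k(1)\le k^2/4$ suggested in \cite{PS} would give $k_*\ge2\sqrt2-2\approx0.828$.
\end{remark}

\subsection{Ideas and related work}

Equation (\ref{eq:kstar}) has a geometric meaning. At distance $r$ from the point where a horoball rests on $\mathbb R$, the gap between them has width about $r^2$. By making a corner at that point, one can stretch $[r,2r]$ to an arc of diameter $r^{1-k}$. The scales between $r^2$ and $r$ remain available for making this arc wiggly, which multiplies its length by up to $r^{-\cB_k(1)}$. At $k=k_*$ the two effects balance.

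For the upper bounds, we use the argument of J.~Becker and Ch.~Pommerenke \cite{BP} together with a non-concentration estimate. This is the scheme of \cite[Section 5]{sparse}; gardens of thickened geodesics were treated earlier in \cite[Section 9]{qcdim}. In \cite{sparse}, the restrictions on $k$ come from Dyn'kin's estimate \cite{dynkin}, whose rate of decay worsens as $k$ grows, and from treating $|f'|^p$ as a constant on each horoball. We replace the first by an estimate whose rate does not depend on $k$, and the second by a sharp finite-scale form of the universal spectrum. The latter rests on fractal approximation and locality, ideas that we take from \cite{CJ,AIPP,qcdim}.

The constant $3/\pi^2$ reflects the density $3/\pi$ of the Ford circles, cf.~\cite{ACZ}. The classical packing bound \cite{boroczky} concerns hyperbolic area, whereas we need an inequality adapted to the measure $|dz|^2/y$. We prove one in Appendix \ref{sec:packing}.

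\section{Background on conformal mappings}

We work in $\HH$ with the metric $|dz|/y$, where $z=x+iy$, and write $X^-$ for the reflection of a set $X$ in $\mathbb R$. Throughout,
$$\eps=e^{-R/2}.$$
Unless stated otherwise, $1\le p\le2$, and constants depend only on an upper bound $k_0<1$ for $k$. In particular, they are absolute for $k\le0.92$.

For $f\in\bH_k$, put $\delta_f=y|f'|$ and $N_f=yf''/f'$. Koebe's distortion theorem gives $|N_f|\le3$. Along a path, $\log f'$ changes by at most the integral of $|N_f|$ with respect to hyperbolic length. We use the measures
$$
m_p(X)=\int_X\delta_f^p\,\frac{|dz|^2}{y^2},\qquad
e_p(X)=\int_X|N_f|^2\delta_f^p\,\frac{|dz|^2}{y^2},
$$
and the rectangles $A_\tau=[0,1]\times(\tau,1]$.

For an interval $J=[a,b]$, let $\Delta_f(J)=|f(b)-f(a)|$. By Koebe's theorem and quasisymmetry,
\begin{equation}
\label{eq:koebe}
\Delta_f(J)\asymp\diam f(J)\asymp\delta_f(x+i|J|),\qquad x\in J.
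\end{equation}
Thus $m_p(A_0)\asymp\sum\Delta_f(J)^p$, summed over the dyadic intervals $J\subset[0,1]$. By quasisymmetry, the number of these intervals with $\Delta_f(J)\asymp r$ is comparable to the number of disks of radius $r$ needed to cover $f([0,1])$. This gives the standard formula (cf.~\cite[Corollary 10.18]{Pomm})
\begin{equation}
\label{eq:dim}
\Mdim f([0,1])=\inf\{p>0:\ m_p(A_0)<\infty\}.
\end{equation}
In particular, $\beta_f(p)>p-1$ implies $\Mdim f([0,1])\ge p$.

\subsection{Sparse maps}

We say that $f\in\bH_k$ is {\em $R$-sparse} if $\mu_f=0$ outside $\mathcal G^-$ for some $R$-garden $\mathcal G=\bigcup B_j\subset\HH$. The $R/2$-neighbourhoods $B_j^*$ of the $B_j$ are horoballs with disjoint interiors. If $B_j^*$ rests on $x_j\in\mathbb R$ and has Euclidean diameter $d_j$, then $B_j$ has diameter $\eps d_j$. We set
$$
z_j^*=x_j+id_j,\qquad W_j=\delta_f(z_j^*)^p.
$$
We call $f$ {\em periodic} if $f(z+1)=f(z)+1$, the garden is invariant under $z\mapsto z+1$, and no horoball rests on $\infty$. In this case all $d_j\le1$.

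\begin{lemma}
$D(k,R)$ is the supremum of $\Mdim f([0,1])$ over $R$-sparse $f\in\bH_k$. It suffices to take the supremum over periodic maps.
\end{lemma}

\begin{proof}
For the first statement, cover the circle by two arcs and change coordinates by M\"obius maps. We can do this so that no horoball rests on $\infty$.

Now keep only the horoballs that meet $[-1,2]\times(0,1]$. By disjointness, only finitely many of them have diameter above $1$, so the corresponding $B_j^*$ lie in a bounded set. Repeat these horoballs, together with the dilatation, with a large period. The new solution of the Beltrami equation is $\phi\circ f$, where $\phi$ is conformal near $f([0,1])$. Rescaling makes the period $1$.
\end{proof}

The following estimates are proved in Appendix \ref{sec:nonlinearity}. The third is classical.

\begin{lemma}
\label{lem:estimates}
Let $f,g\in\bH_k$, and let $U$ be the hyperbolic ball of radius $L\ge0$ about $z\in\HH$.

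{\em (i)} If $\mu_f=\mu_g$ on $U^-$, then $|N_f(z)-N_g(z)|\lesssim e^{-cL}$ for some $c>0$.

{\em (ii)} If $\mu_f=0$ on $U^-$, then $|N_f(z)|\lesssim ke^{-3L/4}$.

{\em (iii)} $|f'(x+iy)|\lesssim y^{-k}|f'(x+i)|$ for $0<y\le1$.
\end{lemma}

\subsection{Becker-Pommerenke argument}

\begin{lemma}
\label{lem:BP}
Let $f$ be periodic and $p>1$.

{\em (i)} If $e_p(A_\tau)\le\alpha\, m_p(A_\tau)+\mathcal O(1)$ as $\tau\to0$, where $\alpha<1-1/p$, then $\Mdim f([0,1])\le p$.

{\em (ii)} If $m_p(A_0)<\infty$, then $e_p(A_0)\le(1-1/p)\,m_p(A_0)$.
\end{lemma}

\begin{proof}
Since $f'$ is a holomorphic function of $e^{2\pi iz}\in\mathbb D$, the mean $\mathcal I(y)=\int_0^1|f'(x+iy)|^pdx$ is non-increasing. Hardy's identity says that $\mathcal I''=p^2\int_0^1|f'|^p|f''/f'|^2dx$. Multiplying by $y^p$ and integrating by parts, we get
$$
p^2e_p(A_\tau)=p(p-1)\,m_p(A_\tau)+\Psi(\tau)-\Psi(1),\qquad \Psi=py^{p-1}\mathcal I-y^p\mathcal I'.
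$$
Here $0\le\Psi\le4py^{p-1}\mathcal I$. In case (i), it follows that $m_p(A_\tau)$ is bounded, and (\ref{eq:dim}) applies. In case (ii), $\int_0^1\Psi\,dy/y<\infty$, so $\Psi(\tau)\to0$ along some sequence $\tau\to0$.
\end{proof}

\section{The universal spectrum}

\subsection{Fractal approximation}

For an interval $I$, let $3I$ be the concentric open interval of length $3|I|$, and let $Q(I)=3I\times(-|I|,0)$ be the box below it.

\begin{lemma}
\label{lem:box}
Let $f,g\in\bH_k$ and $J\subset I$. If $\mu_f=\mu_g$ on $Q(I)\cap\{\im z<-|J|\}$, then
$$\Delta_f(J)/\Delta_f(I)\asymp\Delta_g(J)/\Delta_g(I).$$
\end{lemma}

\begin{proof}
Fix $x\in J$. For $|J|\le y\le|I|$, Lemma \ref{lem:estimates}(i) gives
$$|N_f-N_g|(x+iy)\lesssim(|J|/y)^c+(y/|I|)^c.$$
The integral of the right side against $dy/y$ is bounded. Now use (\ref{eq:koebe}).
\end{proof}

Suppose that $g\in\bH_k$ fixes $0$ and $1$, and that $J_1,\dots,J_m\subset[0,1]$ are intervals of equal length $s<1$ with disjoint boxes. Let $\sigma_i:[0,1]\to J_i$ be the increasing affine maps, extended to $\mathbb C$. For a finite (possibly empty) word $\alpha$, let $\sigma_\alpha$ be the corresponding composition. Put
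$$Q'=Q([0,1])\setminus\bigcup Q(J_i).$$
The sets $\sigma_\alpha(Q')$ are disjoint. By the {\em self-similar map} generated by $g$ and $\{J_i\}$, we mean the normalized $f\in\bH_k$ whose dilatation is $\mu_g\circ\sigma_\alpha^{-1}$ on each $\sigma_\alpha(Q')$ and zero elsewhere.

\begin{lemma}
\label{lem:selfsimilar}
The self-similar map satisfies
$$
\beta_f(p)-p+1\ \ge\ \frac{\log\bigl(c\sum_i\Delta_g(J_i)^p\bigr)}{\log(1/s)}.
$$
\end{lemma}

\begin{proof}
Lemma \ref{lem:box}, applied to $f\circ\sigma_\alpha$ and $g$, shows that $\Delta_f(\sigma_\alpha J_i)\gtrsim\Delta_g(J_i)\Delta_f(\sigma_\alpha[0,1])$. By induction and (\ref{eq:koebe}),
\[
\Bigl(c\sum_i\Delta_g(J_i)^p\Bigr)^l\le\sum_{|\alpha|=l}\Delta_f(\sigma_\alpha[0,1])^p\lesssim s^{l(p-1)}\int_0^1|f'(x+is^l)|^pdx.\qedhere
\]
\end{proof}

Divide $[0,1]$ into $n$ equal intervals $J$, and let $Z_n$ be the supremum of $\sum_J\Delta_g(J)^p$ over all $g\in\bH_k$ that fix $0$ and $1$.

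\begin{corollary}
\label{cor:Z}
For $n\ge2$, we have $Z_n\asymp n^{\cB_k(p)-p+1}$.
\end{corollary}

\begin{proof}
By the affine invariance of $\bH_k$, we have $Z_{n^l}\le Z_n^l$. With (\ref{eq:koebe}), this gives $\cB_k(p)-p+1\le\log Z_n/\log n$. Conversely, take $g$ with $\sum_J\Delta_g(J)^p\ge Z_n/2$. Keeping every third interval, we can make the boxes disjoint and retain a third of the sum. Lemma \ref{lem:selfsimilar} then gives $\cB_k(p)-p+1\ge\log(cZ_n/6)/\log n$.
\end{proof}

\subsection{The critical dilatation}

Since $|N_f|\le3$, the function $\cB_k(p)$ is continuous in $p$. By Lemma \ref{lem:estimates}(iii),
\begin{equation}
\label{eq:slope}
\cB_k(p')\le\cB_k(p)+k(p'-p),\qquad 0\le p\le p'.
\end{equation}
Hence $\cB_k(p)-(2-k)p+1$ is strictly decreasing for $p\ge0$. It equals $1$ at $p=0$. It is negative at $p=2$, because $m_2(A_0)$ is the area of $f(A_0)$ and so $\cB_k(2)\le1$. Thus $p_k$ is well defined.

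\begin{lemma}
Equation (\ref{eq:kstar}) has a unique solution $k_*$, and $0.8\le k_*<0.92$. Moreover, $p_k-1$ has the same sign as $k-k_*$.
\end{lemma}

\begin{proof}
Given $f\in\bH_k$, let $f_\lambda$ be the normalized map with dilatation $\lambda\mu_f/k$, $|\lambda|<1$. The function $\lambda\mapsto N_{f_\lambda}(z)$ is holomorphic and bounded by $3$, so $|N_f-N_{f_{k'}}|\lesssim k-k'$ for $0\le k'<k$. Integrating along vertical lines, we find $0\le\cB_k(1)-\cB_{k'}(1)\lesssim k-k'$. Therefore $\cB_k(1)+k-1$ is continuous and strictly increasing, and it has the sign of $p_k-1$. It remains to determine this sign at $k=0.8$ and $k=0.92$.

According to \cite[Section 3]{PS}, if $k=2\kappa/(1+\kappa^2)$ with $0<\kappa<1$, then $\cB_k(p)\le k^2p^2/4$ for $1+\kappa^2\le p\le2/k$. Taking $\kappa=1/2$ gives $\cB_{0.8}(5/4)\le1/4$. By H\"older's inequality, $\cB_{0.8}(1)\le0.2$.

For the other bound, we use a standard lacunary example (cf.~\cite[Chapter 8]{Pomm}):
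$$\log f'(z)=a\sum_{n\ge0}e^{2\pi i15^nz},\qquad a=0.97.$$
Put $\psi(t)=te^{-t}$. For $0.4\le t\le6$,
$$\sum_{n\in\mathbb Z}\psi(15^nt)\le\bigl(\psi(t)+t/14\bigr)+0.02\le0.47.$$
The left side is invariant under $t\mapsto15t$, so $2|N_f|\le0.94a<0.92$ on $\HH$. A function with $2|N_f|\le k<1$ extends to a map in $\bH_k$ \cite{BP84}, so $f\in\bH_{0.92}$.

Let $\Phi(t)=\sum_{m\ge0}(t/2)^{2m}/m!^2$. Expand $\sqrt{f'}$ as a product of exponential series. All coefficients are positive, so Parseval's identity gives
$$\int_0^1|f'(x+iy)|\,dx\ge\prod_{n\ge0}\Phi\bigl(ae^{-2\pi15^ny}\bigr).$$
Hence $\beta_f(1)\ge\log\Phi(a)/\log15$. Since $\Phi(0.97)>1.249>15^{0.08}$, we get $\cB_{0.92}(1)>0.08$.
\end{proof}

We call $\gamma$ {\em admissible} for $(k,p)$ if
$$
0<\gamma\le(1-k)/2\qquad\text{and}\qquad\cB_k(p)\le(2-k)p-1-\gamma.
$$
An admissible $\gamma$ exists whenever $p>p_k$. By (\ref{eq:slope}) and the monotonicity of $\cB_k(1)$, we may take
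\begin{equation}
\label{eq:gamma}
\gamma=\frac{k_*-k}{2}\ \text{ if }k<k_*,\qquad\quad \gamma=\frac{(1-k)(p-1)}2\ \text{ if }k=k_*,\ p>1.
\end{equation}

\section{A single horoball}

In this section, $B=\{z\in\HH:|z|^2\le y\}$ is the horoball of diameter $1$ resting on $0$. Its $R/2$-neighbourhood $B^*$ has top point $i/\eps$.

\subsection{Excess length}

\begin{lemma}
\label{lem:length}
For $g\in\mathcal C_k$, we have $\cL(g)=e_1(\HH)$. Furthermore, $\Lambda(k)\ge\pi k^2/16$.
\end{lemma}

\begin{proof}
For $t>0$, let $\cL_t=\int_{\mathbb R}(|g'(x+it)|-1)\,dx$. Since $g'=1+\mathcal O(z^{-2})$ at infinity, integrating Hardy's identity twice gives
$$\cL_t=\int_{y>t}(y-t)\,|g'|\,|g''/g'|^2\,|dz|^2.$$
This increases to $e_1(\HH)$ as $t\to0$, and Fatou's lemma gives $\cL(g)\le e_1(\HH)$.

Goluzin's inequality (\ref{eq:goluzin}) implies $|\log g'(z)|\le k\log(1+|2z|^{-2})$ on $\HH$. Therefore $\log|g'|$ is the Poisson integral of its boundary values. By Jensen's inequality, $|g'|-1$ is at most the Poisson integral of its boundary values. Integrating in $x$ gives $\cL_t\le\cL(g)$, which proves the identity.

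For $|\lambda|=k$, the map $z+\lambda/(4z+2i)$ extends affinely over $B^-$ to a map $g\in\mathcal C_k$. By Parseval's identity for $\sqrt{g'(x)}$, the average of $|g'(x)|$ over $\arg\lambda$ is at least $1+\frac{k^2}4(1+4x^2)^{-2}$. Hence the average of $\cL(g)$ is at least $\pi k^2/16$.
\end{proof}

\subsection{Non-concentration estimate}

We say that an $R$-sparse map $f\in\bH_k$ is {\em in standard position} if $B$ is one of its horoballs, $f(0)=0$ and $f'(i/\eps)=1$. We use the coordinates
$$z(u,v)=-\frac1{u+iv},\qquad y=\frac{v}{u^2+v^2}.$$
In these coordinates $B=\{v\ge1\}$, $B^*=\{v\ge\eps\}$, and the hyperbolic area element is $du\,dv/v^2$. For $T\ge1$, let $K_T=\{|u|\le T,\ 1/T\le v\le T\}$.

\begin{lemma}
\label{lem:tail}
If $f$ is in standard position and $\gamma$ is admissible for $(k,p)$, then
$$
\eps^{p-1}e_p(B^*\setminus K_T)\lesssim k^2\gamma^{-1}T^{-\gamma},\qquad T\ge1.
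$$
\end{lemma}

\begin{proof}
A point with $\eps\le v\le1$ is at distance $\log(1/v)$ from the garden. By Lemma \ref{lem:estimates}(ii),
\begin{equation}
\label{eq:collar}
|N_f(z(u,v))|\lesssim kv^{3/4},\qquad\eps\le v\le1.
\end{equation}
Integrating against $dv/v$, we see that $|f'(z(u,v))|\asymp|f'(z(u,1))|$ in this range. In particular, $|f'(i)|\asymp1$. We cover $B^*\setminus K_T$ by three sets.

{\em The set $B\cap\{|z|\le1/T\}$.} Let $r\le1$ and $I=[-r,r]$. Then $B\cap\{r/2\le|z|\le r\}$ is contained in $I\times[r^2/4,r]$. Lemma \ref{lem:estimates}(iii) gives $\Delta_f(I)\lesssim r^{1-k}$. Corollary \ref{cor:Z} gives $Z_n\lesssim n^{(1-k)p-\gamma}$, where the exponent is at least $(1-k)/2$. Therefore
$$
m_p\bigl(I\times[r^2/4,r]\bigr)\lesssim\Delta_f(I)^p\sum_{2\le2^l\le16/r}Z_{2^l}\lesssim r^\gamma.
$$
Summing over dyadic scales,
\begin{equation}
\label{eq:cusp}
m_p\bigl(B\cap\{|z|\le1/T\}\bigr)\lesssim\gamma^{-1}T^{-\gamma}.
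\end{equation}
Since $|N_f|\lesssim k$ everywhere, this is the required bound.

{\em The set $\{|u|\ge T,\ \eps\le v\le1\}$.} Here $\delta_f(z(u,v))\asymp v\,\delta_f(z(u,1))$, so the contribution to $e_p$ is at most a constant times
$$
k^2\int_0^1v^{p-1/2}dv\int_{|u|\ge T}\delta_f(z(u,1))^p\,du\ \lesssim\ k^2\,m_p\bigl(\{|u|\ge T,\ 1\le v\le2\}\bigr).
$$
The right side is controlled by (\ref{eq:cusp}).

{\em The set $\{\eps\le v\le1/T\}$.} By the same computation, the part with $|u|\ge1$ contributes $\lesssim k^2\gamma^{-1}T^{-1/2}$. On the part with $|u|\le1$ we have $|f'|\asymp1$, so it contributes at most a constant times
$$
k^2\int_\eps^{1/T}\!\!\int_{\mathbb R}\frac{v^{p-1/2}}{(u^2+v^2)^p}\,du\,dv\lesssim k^2\int_\eps^{1/T}v^{1/2-p}\,dv\lesssim k^2\eps^{1-p}T^{-1/2}.
$$
As $\gamma\le1/2$, the lemma follows.
\end{proof}

A map $g\in\mathcal C_k$ is $R$-sparse for every $R$. Taking $p=T=1$, letting $\eps\to0$, and using (\ref{eq:gamma}) and Lemma \ref{lem:length}, we obtain
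\begin{equation}
\label{eq:Lambda}
\Lambda(k)\lesssim k^2/(k_*-k),\qquad k<k_*.
\end{equation}

\begin{corollary}
\label{cor:horoball}
Let $f\in\bH_k$ be $R$-sparse and periodic.

{\em (i)} If $\gamma$ is admissible for $(k,p)$, then $e_p(B_j^*)\lesssim k^2\gamma^{-1}\eps W_j$.

\noindent Now fix $k$ and $\theta>0$, put $p=1+\theta\eps$, and let $\eps\to0$. Uniformly in $f$ and $j$:

{\em (ii)} If $k<k_*$, then $e_p(B_j^*)\le(\Lambda(k)+o(1))\,\eps W_j$.

{\em (iii)} If $g\in\mathcal C_k$ is a fixed map with $\cL(g)<\infty$, and $\mu_f(x_j+\eps d_jz)=\mu_g(z)$ for $z\in B^-$, then $e_p(B_j^*)\ge(\cL(g)-o(1))\,\eps W_j$.
\end{corollary}

\begin{proof}
The map
$$\tilde f(z)=\frac{f(x_j+\eps d_jz)-f(x_j)}{\eps d_jf'(z_j^*)}$$
is in standard position. Its measure $\tilde e_p$ satisfies $e_p(B_j^*)=\eps^pW_j\,\tilde e_p(B^*)$. Thus (i) is Lemma \ref{lem:tail} with $T=1$.

For (ii) and (iii), note that $\eps^{p-1}\to1$, and consider any sequence of maps $\tilde f$ with $\eps\to0$. By (\ref{eq:collar}), $|\log\tilde f'(iy)|\lesssim y^{-3/4}$ for $1\le y\le1/\eps$. Since the horoballs $B^*$ exhaust $\HH$, the dilatations tend to zero a.e.~outside $B^-$. Hence a subsequence converges locally uniformly to some $G\in\mathcal C_k$. Along this subsequence, $\tilde e_p(K_T)$ converges to the value of $e_1(K_T)$ for $G$.

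By Lemma \ref{lem:length}, $\liminf\tilde e_p(B^*)\ge\cL(G)$. In case (iii), the dilatations converge a.e.~to $\mu_g$, so $G=g-g(0)$, and the claim follows. In case (ii), Lemma \ref{lem:tail} bounds the tails uniformly, so $\tilde e_p(B^*)\to\cL(G)\le\Lambda(k)$.
\end{proof}

\subsection{A wiggly corner}

We now show that the exponent in (\ref{eq:cusp}) reflects a real obstruction.

\begin{lemma}
\label{lem:corner}
For any $0<k<1$ and $1\le p\le2$, there is a map $g\in\mathcal C_k$ with the following property. For all large $n$ and $r=2^{-n}$, there is a family $\mathcal J_n$ of non-overlapping intervals in $[r,2r]$, with lengths in $[8r^2,16r^2]$, such that
$$
\sum_{J\in\mathcal J_n}\Delta_g(J)^p\ \ge\ c_g\,n^{-2\cB_k(p)}\,r^{(2-k)p-1-\cB_k(p)}.
$$
\end{lemma}

\begin{proof}
We start from the corner map $h\in\bH_k$ given by
$$
h(\rho e^{it})=\begin{cases}\rho^{1-k}e^{i(1-k)t},&0\le t\le\pi,\\ \rho^{1-k}e^{i(1+k)t},&-\pi\le t\le0.\end{cases}
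$$
For each large $n$, divide $[r,2r]$ into $n^2$ equal parts and let $I$ range over their middle thirds. The boxes $Q(I)$, taken over all $n$, are disjoint. Put $m=\lfloor|I|/8r^2\rfloor\asymp1/(n^2r)$ and choose a map $g_n\in\bH_k$ that achieves at least half of $Z_m$. Let $\mathcal J_n$ be obtained by dividing each $I$ into $m$ equal intervals.

On each $Q(I)$, replace $\mu_h$ by an affine copy of $\mu_{g_n}|_{Q([0,1])}$. Then set the coefficient equal to zero outside $B^-$. Let $g\in\mathcal C_k$ be the solution with $g(0)=0$.

The set $X=\{z\in\mathbb D:\mu_g\ne\mu_h\}$ lies in the union of the boxes and the two cusps between $B^-$ and $\mathbb R$. It has finite logarithmic area:
$$\int_X\frac{|dz|^2}{|z|^2}\lesssim1+\sum n^{-2}<\infty.$$
So does $h(X)$, as $h$ is piecewise linear in logarithmic coordinates. The dilatation of $g\circ h^{-1}$ vanishes on $\mathbb D\setminus h(X)$. By the Teichm\"uller-Wittich theorem \cite[Section V.6]{LV}, a quasiconformal map $\phi$ with $\phi(0)=0$ and $\int_{\mathbb D}|\mu_\phi||z|^{-2}|dz|^2<\infty$ satisfies $|\phi(z)|\asymp|z|$ near $0$. Hence $|g(z)|\asymp|z|^{1-k}$ near $0$, where constants may now depend on $g$.

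By quasisymmetry and the triangle inequality, $\sum_I\Delta_g(I)\gtrsim\Delta_g([r,2r])\asymp r^{1-k}$. H\"older's inequality gives
$$\sum_I\Delta_g(I)^p\gtrsim n^{2(1-p)}r^{(1-k)p}.$$
On $Q(I)\cap\{\im z<-|I|/m\}$ we have $|z|^2\le5r^2<|\im z|$. This set therefore lies in $B^-$ and is unaffected by the truncation. By Lemma \ref{lem:box} and Corollary \ref{cor:Z},
$$\sum_{J\in\mathcal J_n,\,J\subset I}\Delta_g(J)^p\gtrsim Z_m\,\Delta_g(I)^p\gtrsim(n^2r)^{p-1-\cB_k(p)}\Delta_g(I)^p.$$
Summing over $I$ completes the proof.
\end{proof}

\begin{corollary}
\label{cor:infinite}
$\Lambda(k)=\infty$ for $k\ge k_*$.
\end{corollary}

\begin{proof}
Since the classes $\mathcal C_k$ increase with $k$, we may assume $k=k_*$. Take $p=1$. The length of $g([2^{-n},2^{1-n}])$ is at least $c_gn^{-2(1-k_*)}\ge c_gn^{-2/5}$, which is not summable.
\end{proof}

\section{Upper bounds}
\label{sec:upper}

Let $f\in\bH_k$ be $R$-sparse and periodic. We write $\sum'$ for sums over the horoballs with $x_j\in[0,1)$. Fix $M\ge2$. A point of $A_\tau$ that lies in no $B_j^*$ with $d_j\ge M\tau$ is at distance at least $\log\frac1{M\eps}$ from the garden, because the remaining horoballs $B_j$ lie below the height $M\eps\tau$. By Lemma \ref{lem:estimates}(ii) and periodicity,
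\begin{equation}
\label{eq:split}
e_p(A_\tau)\le Ck^2(M\eps)^{3/2}m_p(A_\tau)+\sideset{}{'}\sum_{d_j\ge M\tau}e_p(B_j^*).
\end{equation}

\subsection{Estimates for all $R$}
\label{sec:allR}

Take $M=2$ and let $\gamma$ be admissible. The top half of $B_j^*$ has $m_p$-measure comparable to $W_j$. For $d_j\ge2\tau$, these halves lie between the heights $\tau$ and $1$ and do not overlap, so $\sum'_{d_j\ge2\tau}W_j\lesssim m_p(A_\tau)$. Corollary \ref{cor:horoball}(i) turns (\ref{eq:split}) into $e_p(A_\tau)\le C_1k^2\gamma^{-1}\eps\,m_p(A_\tau)$. By Lemma \ref{lem:BP}(i),
\begin{equation}
\label{eq:criterion}
2C_1k^2\eps<\gamma\,(p-1)\quad\Longrightarrow\quad D(k,R)\le p.
\end{equation}
With the choices (\ref{eq:gamma}), this gives the upper bounds in Theorem \ref{thm:range}(i) and (ii). (If the required $p$ exceeds $2$, the bound is trivial.) For any $k$ and any fixed $p>\max(1,p_k)$, the hypothesis of (\ref{eq:criterion}) holds for large $R$. Thus $\lim_{R\to\infty}D(k,R)\le\max(1,p_k)$.

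\subsection{The asymptotic estimate}

Fix $k<k_*$ and $\theta>\frac3{\pi^2}\Lambda(k)$, and put $p=1+\theta\eps$. The point $z_j^*$ is at distance $R/2$ from the garden. By Lemma \ref{lem:estimates}(ii), for each fixed $L$,
\begin{equation}
\label{eq:freeze}
dm_p=(1+o(1))\,\frac{W_j}{d_j}\,\frac{|dz|^2}{y}\qquad\text{on }\{z:d_{\HH}(z,z_j^*)\le L\}
\end{equation}
as $\eps\to0$, uniformly in $f$ and $j$. This holds for any fixed $k<1$ and $\theta>0$.

Let $E(q)=1/(e^q-1)$. Define
$$
\kappa_j(z)=\frac{E\bigl(\sqrt{y/d_j}\,\bigr)}{M^2+M}\qquad\text{if }\ |x-x_j|\le\frac{M^2y}2\ \text{ and }\ \frac{d_j}M\le y\le Md_j,
$$
and $\kappa_j(z)=0$ otherwise. Lemma \ref{lem:packing}, applied to the horoballs $B_j^*$ rescaled by $1/y$, shows that $\sum_j\kappa_j(z)\le1$. On the other hand,
$$
\int_{\HH}\kappa_j\,\frac{|dz|^2}y=c_Md_j,\qquad c_M=\frac M{M+1}\int_{1/M}^ME(\sqrt t)\,dt,
$$
and $c_M\to2\zeta(2)=\pi^2/3$ as $M\to\infty$. Fix $M$ so that $\Lambda(k)/c_M<\theta$. By (\ref{eq:freeze}) and periodicity,
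$$
(c_M-o(1))\sideset{}{'}\sum_{M\tau\le d_j\le1/M}W_j\ \le\sideset{}{'}\sum_{M\tau\le d_j\le1/M}\int_{\HH}\kappa_j\,dm_p\ \le\ m_p(A_\tau).
$$
Only finitely many horoballs per period have $d_j>1/M$. Hence (\ref{eq:split}) and Corollary \ref{cor:horoball}(ii) give
$$
e_p(A_\tau)\le\Bigl(\frac{\Lambda(k)}{c_M}+o(1)\Bigr)\eps\,m_p(A_\tau)+C(f,p,M),
$$
where the $o(1)$ term is independent of $f$ and $\tau$. Since $1-1/p\sim\theta\eps$, Lemma \ref{lem:BP}(i) shows that $D(k,R)\le1+\theta\eps$ for large $R$. Therefore
\begin{equation}
\label{eq:limsup}
\limsup_{R\to\infty}e^{R/2}(D(k,R)-1)\le\frac3{\pi^2}\Lambda(k).
\end{equation}

\section{Lower bounds}

\subsection{Self-similar gardens}

Let $k>k_*$ and $1<p<p_k$, and fix any $R>0$. Take $g$ from Lemma \ref{lem:corner} and set $G(z)=g(z/\eps)/g(1/\eps)$. Its dilatation is supported on the reflection of the horoball $\eps B$, whose $R/2$-neighbourhood is $B$.

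For $J\in\mathcal J_n$, let $J'$ be the interval of length $\eps^2r^2$ with the same centre as $\{\eps x:x\in J\}$. The latter interval contains $3J'$, so the boxes $Q(J')$ are disjoint. They also miss $B^-$, since $|\im z|<\eps^2r^2\le|z|^2$ on them. By quasisymmetry, $\Delta_G(J')\ge c(\eps,g)\Delta_g(J)$. As $p<p_k$, Lemma \ref{lem:corner} shows that $\sum\Delta_G(J')^p\to\infty$ as $n\to\infty$.

Take $n$ large and let $f$ be the self-similar map generated by $G$ and $\{J'\}$. Lemma \ref{lem:selfsimilar} gives $\beta_f(p)>p-1$. The interior of $B^-$ lies in $Q'$, so the horoballs $\sigma_\alpha(B)$ have disjoint interiors and $f$ is $R$-sparse. Thus $D(k,R)\ge p$, and letting $p\to p_k$,
$$D(k,R)\ge p_k>1\qquad\text{for all }R>0.$$
Together with Section \ref{sec:allR}, this proves Theorem \ref{thm:limit} and Theorem \ref{thm:range}(iii).

\subsection{Ford gardens}

Let $0<k<1$. Suppose that $\theta>0$ is such that $D(k,R)<p:=1+\theta\eps$ along a sequence $\eps\to0$. We will show that
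\begin{equation}
\label{eq:goal}
\cL(g)\le\frac{\pi^2}3\,\theta,\qquad g\in\mathcal C_k.
\end{equation}
We may assume that $\mu_g$ has compact support in the lower half-plane. Indeed, the maps with dilatation $\mu_g\chi_{\{\im z<-1/n\}}$, suitably normalized, converge to $g$, and $\cL$ is lower semicontinuous by Lemma \ref{lem:length} and Fatou's lemma. In particular, $\cL(g)<\infty$.

Let the $B_j^*$ be the Ford horoballs: $x_j=a/b$ in lowest terms and $d_j=1/b^2$. Let $f$ be the periodic $R$-sparse map with $\mu_f(x_j+\eps d_jz)=\mu_g(z)$ for all $z\in B^-$ and all $j$. By (\ref{eq:dim}), $m_p(A_0)<\infty$, and so $\Sigma=\sum'W_j$ is finite. Corollary \ref{cor:horoball}(iii) and Lemma \ref{lem:BP}(ii) give
\begin{equation}
\label{eq:lower}
(\cL(g)-o(1))\,\Sigma\le\theta\,m_p(A_0).
\end{equation}
To estimate $m_p(A_0)$, fix $T>1$ and let $B_j^T$ be the horoball of diameter $d_j/T$ resting on $x_j$.

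{\em Inside the horoballs $B_j^T$.} The reflected support of $\mu_f$ in $B_j$ lies within a bounded distance of $z_j=x_j+i\eps d_j$. By Lemma \ref{lem:estimates}(ii),
$$|N_f(z)|\le C\eps^{3/4}+C_g\,e^{-\frac34d_{\HH}(z,z_j)},\qquad z\in B_j^*.$$
The second term has bounded integral over any geodesic. The geodesic from $z_j^*$ to $z\in B_j^*$ stays in $B_j^*$ and has length at most $1+\log(d_j/y)$. For small $\eps$, we therefore have $|f'(z)|\le C_g(d_j/y)^{1/4}|f'(z_j^*)|$ on $B_j^*$. Hence
\begin{equation}
\label{eq:thin}
m_p(B_j^T)\le C_gW_j\int_{B_j^T}\Bigl(\frac y{d_j}\Bigr)^{3/4}\frac{|dz|^2}{y^2}\le C_g'\,T^{-3/4}W_j.
\end{equation}

{\em Outside the horoballs $B_j^T$.} Let $Y=A_0\setminus\bigcup B_j^T$ and
$$\Omega_j=\{|x-x_j|\le y/2,\ \ Md_j\le y\le2Md_j\}.$$
For $z\in Y$, the lattice $\{(bz-a)/\sqrt y:a,b\in\mathbb Z\}$ has covolume $1$, and its non-zero vectors have length at least $T^{-1/2}$. The number of $j$ with $z\in\Omega_j$ equals the number of its primitive vectors in $\sqrt M\,\Omega$, where
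$$\Omega=\{\xi:\ |\re\xi|\le\tfrac12\im\xi,\ \ 1\le\im\xi\le\sqrt2\}.$$
This trapezoid has area $1/2$. The number of lattice points in $t\Omega$ is $t^2/2+\mathcal O_T(t)$, and is zero for $t<c_T$. By M\"obius inversion, $z$ belongs to $3M/\pi^2+\mathcal O_T(\sqrt M\log M)$ of the sets $\Omega_j$.

For fixed $M$, (\ref{eq:freeze}) gives $m_p(\Omega_j)=(1+o(1))MW_j$. Given $\eta>0$, we take $M$ large and then $\eps$ small to obtain
\begin{equation}
\label{eq:thick}
m_p(Y)\le(\pi^2/3+\eta)\,\Sigma.
\end{equation}

Substituting (\ref{eq:thin}) and (\ref{eq:thick}) into (\ref{eq:lower}) and letting $\eps\to0$, we find
$$\cL(g)\le\theta\,(\pi^2/3+\eta+C_g'T^{-3/4}).$$
Since $\eta$ and $T$ are arbitrary, (\ref{eq:goal}) follows. Hence
$$\liminf_{R\to\infty}e^{R/2}(D(k,R)-1)\ge\frac3{\pi^2}\Lambda(k).$$
Combined with (\ref{eq:limsup}), (\ref{eq:Lambda}), Lemma \ref{lem:length} and Corollary \ref{cor:infinite}, this proves Theorem \ref{thm:constant}. The remaining assertion of Theorem \ref{thm:range}(ii) is the case $k=k_*$.

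\appendix

\section{Estimates for the non-linearity}
\label{sec:nonlinearity}

Here we prove Lemma \ref{lem:estimates}. We refer to \cite[Chapter 5]{AIM} for the properties of principal solutions and of the Beurling transform $\mathcal S$.

For $f\in\bH_k$, let $S_f$ be the Schwarzian derivative and put $\zeta=(w+i)/(w-i)$. Expanding $f$ at $w=i$ shows that
$$
F(\zeta):=1+iN_f(i)+\frac{2if'(i)}{f(w)-f(i)}=\zeta+\frac{2S_f(i)}{3\zeta}+\dots,\qquad\zeta\to\infty.
$$
Thus $F$ is a principal solution. Its dilatation $\nu_F$ is $\mu_f$ transported to the unit disk. The function $\omega_F=\overline\partial F$ satisfies $\omega_F=\nu_F(1+\mathcal S\omega_F)$, and
\begin{equation}
\label{eq:cauchy}
iN_f(i)=F(1)-1=\frac1\pi\int_{\mathbb D}\frac{\omega_F(\zeta)}{1-\zeta}\,|d\zeta|^2,\qquad \frac23S_f(i)=\frac1\pi\int_{\mathbb D}\omega_F\,|d\zeta|^2.
\end{equation}
If $U$ is the ball of radius $L$ about $i$, then $U^-$ corresponds to $\{|\zeta|<\tanh(L/2)\}$. The rest of $\mathbb D$ has area at most $4\pi e^{-L}$.

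\begin{proof}[Proof of (i)]
By affine invariance, we may take $z=i$. Let $G$ be the principal solution associated to $g$. Choose $2<q<q'$ so that $k_0\mathcal S$ has norm less than $1$ on $L^q$ and $L^{q'}$. Then $\|\partial G\|_{L^{q'}(\mathbb D)}\lesssim1$ and
$$(\mathrm{Id}-\nu_F\mathcal S)(\omega_F-\omega_G)=(\nu_F-\nu_G)\,\partial G.$$
H\"older's inequality gives $\|\omega_F-\omega_G\|_q\lesssim e^{-(1/q-1/q')L}$. Since $q>2$, the claim follows from the first formula in (\ref{eq:cauchy}).
\end{proof}

\begin{proof}[Proof of (ii)]
Since $\|\omega_F\|_2\le\|\nu_F\|_2/(1-k)$ and $\omega_F$ vanishes where $\nu_F$ does, the second formula in (\ref{eq:cauchy}) and affine invariance give $y^2|S_f(z)|\lesssim e^{-L}$. By (i) with $g=\mathrm{id}$, there is an $L_0$ such that $|N_f(z)|\le1/2$ whenever $L\ge L_0$.

Suppose $L\ge L_0$, and let $z_t=x+ie^ty$ and $N(t)=N_f(z_t)$. The definition of the Schwarzian derivative gives the Riccati equation
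$$N'=N+\tfrac i2N^2+i(\im z_t)^2S_f(z_t).$$
The dilatation vanishes on the reflection of the ball of radius $L-t$ about $z_t$. Hence $|N|'\ge\frac34|N|-Ce^{t-L}$ for a.e.~$t\in[0,L-L_0]$, and
$$|N(0)|\le\tfrac12e^{-3(L-L_0)/4}+C\int_0^Le^{t/4-L}\,dt\lesssim e^{-3L/4}.$$
For $L<L_0$, the same bound follows from $|N_f|\le3$.

It remains to gain the factor $k$ when $k<1/2$. Apply the bound to the normalized maps $f_\lambda\in\bH_{1/2}$ with dilatation $\lambda\mu_f/(2k)$, $|\lambda|<1$. The Schwarz lemma for $\lambda\mapsto N_{f_\lambda}(z)$ at $\lambda=2k$ completes the proof.
\end{proof}

\begin{proof}[Proof of (iii)]
Goluzin's inequality, combined with the Schwarz lemma in the same way, gives the well-known bound
\begin{equation}
\label{eq:goluzin}
|\log F'(\zeta)|\le k\log\frac1{1-|\zeta|^{-2}},\qquad|\zeta|>1,
\end{equation}
for any principal solution with $|\nu_F|\le k\chi_{\mathbb D}$. We may assume $x=0$ and $y\le1/2$. Differentiating the definition of $F$,
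$$F'(\zeta)=\frac{f'(i)f'(w)(w-i)^2}{(f(w)-f(i))^2}.$$
At $w=iy$ we have $1-|\zeta|^{-2}\asymp y$, and $|f(w)-f(i)|\lesssim|f'(i)|$ by quasisymmetry. Hence $|f'(iy)|\lesssim y^{-k}|f'(i)|$.
\end{proof}

\section{A packing inequality}
\label{sec:packing}

Recall that $E(q)=1/(e^q-1)$.

\begin{lemma}
\label{lem:packing}
Suppose that horoballs with disjoint interiors and diameters $d_j\le d$ rest on an interval of length $\ell_0$. Then $\sum_jE(d_j^{-1/2})\le\ell_0+d$.
\end{lemma}

\begin{proof}
We may assume that the family is finite. Call $q_j=d_j^{-1/2}$ the {\em parameter} of a horoball. Disjointness means that $|x_i-x_j|\ge1/(q_iq_j)$. The function
$$\varphi(q)=-q^2E'(q)=q^2E(q)(1+E(q))=\Bigl(\frac{q/2}{\sinh(q/2)}\Bigr)^2$$
is decreasing and bounded by $1$.

Consider two horoballs of a packing, with parameters $a\le b$, that rest at distance $\ell$ from each other. Suppose that there are finitely many horoballs between them, all with $q_j\ge b$. We claim that
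\begin{equation}
\label{eq:claim}
\sum_{\text{between}}E(q_j)\le E(a)E(b)+\varphi(b)\Bigl(\ell-\frac1{ab}\Bigr).
\end{equation}
We use induction on the number of terms. The right side is positive, which settles the empty case. Put
$$s=a+b,\qquad H=\frac1a+\frac1b,\qquad P=1+E(a)+E(b).$$
Then $PE(s)=E(a)E(b)$ and $H/s=1/(ab)$. Also $P\ge H$, since $E(t)+\frac12=\frac12\coth\frac t2\ge\frac1t$.

Split the interval at a horoball whose parameter $q\ge b$ is smallest. Applying the induction hypothesis on each side bounds the sum by $PE(q)+\varphi(q)(\ell-H/q)$. It therefore suffices to show that
\begin{equation}
\label{eq:step}
PE(q)+\varphi(q)(\ell-H/q)\le PE(s)+\varphi(b)(\ell-H/s).
\end{equation}
Disjointness gives $\ell\ge\max(H/q,H/s)$. As $\varphi(q)\le\varphi(b)$, we need only check (\ref{eq:step}) for $\ell=\max(H/q,H/s)$.

If $q\ge s$, then $\ell=H/s$, and (\ref{eq:step}) follows from
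$$P\bigl(E(s)-E(q)\bigr)=P\int_s^q\varphi(t)\,\frac{dt}{t^2}\ge H\varphi(q)\Bigl(\frac1s-\frac1q\Bigr).$$
If $b\le q\le s$, then $\ell=H/q$, and (\ref{eq:step}) reads
$$P\bigl(E(q)-E(s)\bigr)\le H\varphi(b)\Bigl(\frac1q-\frac1s\Bigr).$$
Both sides vanish at $q=s$, and both equal $\varphi(b)/b^2$ at $q=b$. As functions of $1/q$, the right side is linear and the left side is convex, because its derivative is $P\varphi(q)$. This proves (\ref{eq:claim}).

Finally, repeat the given family with period $\ell=\ell_0+d$; the interiors remain disjoint. Apply (\ref{eq:claim}) to a largest horoball, with parameter $b$, and its next translate:
\[
\sum_jE(q_j)\le E(b)+E(b)^2+\varphi(b)(\ell-b^{-2})=\varphi(b)\,\ell\le\ell.\qedhere
\]
\end{proof}

\end{document}
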